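\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}^{\perp}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The fibration theorem for ECS manifolds]{A short proof of the fibration
theorem for compact rank-one ECS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rank-one ECS manifold carries a distinguished null parallel line field
$\D$. Derdzinski and Terek proved that, if the manifold is compact and $\Dp$ is
transversally orientable, then the leaves of $\Dp$ are the fibres of a bundle
over the circle, except possibly when the metric is locally homogeneous and no
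leaf is compact. We give a short elementary proof of this theorem. A change of
variable in a one-dimensional integral yields a compact leaf, and a single
trajectory of a transverse flow then yields the fibration. The argument needs
no cohomology, Sard's theorem, real algebraic geometry or stability theorems
for foliations.
\end{abstract}

\maketitle

\section*{Introduction}
A pseudo-Riemannian manifold $(M,g)$ of dimension $n\ge4$ is \emph{essentially
conformally symmetric}, or \emph{ECS}, if its Weyl tensor $W$ is parallel and
nonzero, while its curvature tensor is not parallel. The first examples, in all
dimensions $n\ge4$, are due to Roter \cite{roter}. Derdzinski and Roter
completed the local classification in \cite{dr-local}.

The vectors $v$ with $g(v,\cdot)\wedge W(v',v'',\cdot,\cdot)=0$ for all
$v',v''$ form the \emph{Olszak distribution} $\D$ of an ECS manifold
\cite{olszak}. It is null and parallel, and its fibre dimension, $1$ or $2$, is
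called the \emph{rank} of $(M,g)$. In the rank-one case $\Dp$ is thus a
foliation of codimension one.

There are compact rank-one examples in every dimension $n\ge5$
\cite{dr-compact,dt-new}, and they fibre over the circle. Derdzinski and Terek
\cite[Theorem A]{dt} explained this by the following result. Our purpose is to
give it a simpler proof.

\begin{main}\label{A}
Let $(M,g)$ be a compact rank-one ECS manifold with $\Dp$ transversally
orientable. Suppose that either $(M,g)$ is not locally homogeneous, or it is
locally homogeneous and $\Dp$ has a compact leaf. Then the leaves of $\Dp$ are
the fibres of a bundle projection $M\to S^1$.
\end{main}

Transversal orientability always holds on a covering of degree at most two.
Whether the compact leaf must be assumed in the locally homogeneous case is
listed as an open question in \cite{terek}, and we do not address it. We also
recover the second result of \cite{dt}.

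\begin{main}\label{B}
The universal covering of a compact rank-one ECS manifold is diffeomorphic to a
product $\R\times L$, with $L$ simply connected, so that the leaves of $\Dp$
become the sets $\{\tau\}\times L$.
\end{main}

Both theorems are proved in Section~\ref{proofs}. The only fact about ECS
manifolds that we quote for this purpose is the local form of the metric,
stated in Section~\ref{metrics}.

The original proof is surveyed in \cite{d-survey,terek}. One of its steps was
recently generalized in \cite{d-proj}, and its scheme was carried over to a
class of rank-two manifolds in \cite{dt-rr}. The Appendix compares these
arguments with ours and identifies the ideas that we borrow.

\section{Outline of the main argument}\label{outline}
On a suitable covering $N$ of $M$ there are functions $t$ and $f$ with
$\Dp=\mathrm{Ker}\,dt$ and $\Ric=(2-n)f\,dt\otimes dt$. The deck group acts on
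$t$ faithfully, by affine substitutions. Two objects descend to $M$: the
continuous $1$-form $\omega=|f|^{1/2}dt$ and, where $f\ne0$, the function
$\mu=d(|f|^{-1/2})/dt$.

If $d\mu$ vanishes identically, explicit isometries show that $g$ is locally
homogeneous (Theorem~\ref{homog}).

Otherwise, on the set where $d\mu\ne0$, we have $\omega=\lambda\,d\mu$, with
$\lambda\ne0$ constant along leaves. The integral of $|\omega|$ over a finite
system of transverse arcs is finite. When computed in the variable $\mu$, it
counts the intersections of each leaf with the arcs, all with the same weight
$|\lambda|$. Some leaf thus has finitely many intersections, and so is compact
(Lemma~\ref{count}).

A compact leaf on which $\Ric\ne0$ lifts to a compact leaf in $N$. We move the
lift by a local flow that increases $t$ at unit rate, and follow a point of it
whose lifetime is \emph{shortest}. The whole leaf survives as long as this
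point does, so that the entire forward trajectory of the point runs through
compact leaves. In the compact manifold $M$ the trajectory must cross some leaf
twice. The region between the two crossings then tiles $N$, which gives the
fibration (Theorem~\ref{fibre}).

\section{Preliminaries}\label{prelim}
Manifolds are connected and have no boundary. All objects are smooth unless
described as continuous. \emph{Local homogeneity} means that any point can be
sent to any other by an isometry between neighborhoods.

The deck group $\Gamma$ of a regular covering $\pi:N\to M$ acts properly
discontinuously, so that the translates of a compact set form a locally finite
family. If a foliation of $M$ is lifted to $N$, each leaf in $N$ covers a leaf
in $M$, and two leaves with the same image differ by an element of $\Gamma$.
We also use Ehresmann's theorem \cite{ehresmann}: a surjective submersion
defined on a compact manifold is a bundle projection.

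\begin{lemma}\label{linear}
Let $A$ be a nilpotent self-adjoint endomorphism of a pseudo-Euclidean space
$V$. For every $q>0$ there is a linear isometry $B$ of $V$ with
$BAB^{-1}=q^2A$.
\end{lemma}

\begin{proof}
The operator $P\mapsto[P,A]$ on $\mathrm{End}\,V$ is skew-adjoint for the
nondegenerate form $\mathrm{tr}\,PQ$. Its image is therefore the orthogonal
complement of its kernel. If $[Q,A]=0$, then $AQ$ is nilpotent and
$\mathrm{tr}\,AQ=0$. Hence $A=[P,A]$ for some $P$. Taking adjoints gives
$A=-[P^*,A]$, so that the skew-adjoint endomorphism $C=P-P^*$ has $[C,A]=2A$.
Set $B=\exp\,[(\log q)C]$.
\end{proof}

\section{Codimension-one foliations}\label{foliations}
In this section $\V$ is a codimension-one foliation of a compact manifold $M$.
No metric is involved.

\begin{lemma}\label{count}
Let $U\subseteq M$ be a nonempty open union of leaves, and let
$\lambda,\mu:U\to\R$ be constant on each leaf. If $\lambda\,d\mu$ has no zeros
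in $U$ and extends to a continuous $1$-form $\omega$ on $M$, then $U$ contains
a compact leaf.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many closed foliation boxes. Each is a copy of
$[0,1]\times D$, where $D$ is a closed ball and every plaque $\{\tau\}\times D$
lies in a leaf. Let $T$ be the disjoint union of their axes $[0,1]\times\{0\}$.
The part $T_U$ of $T$ lying in $U$ consists of countably many intervals, and on
each of them $\mu$ has a nowhere-zero derivative. Substituting $c=\mu(x)$ on
each interval and adding the results, we get
\begin{equation}\label{integral}
\int_{\R}\Bigl(\,\sum_{x\in T_U,\ \mu(x)=c}|\lambda(x)|\Bigr)\,dc
\;=\;\int_{T_U}|\omega|\;\le\;\int_T|\omega|\;<\;\infty .
\end{equation}
The sum is thus finite for almost every $c$, and hence for some $c$ in the
nonempty open set $\mu(U)$. Let $L\subseteq U$ be a leaf on which $\mu=c$. As
$|\lambda|$ is a positive constant on $L$, only finitely many points of $T$ lie
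in $L$. But $L$ is the union of the compact plaques centered at these points.
\end{proof}

Next, suppose that $\pi:N\to M$ is a regular covering with deck group $\Gamma$,
and $t:N\to\R$ is a function without critical points, such that
\begin{equation}\label{affine}
\begin{array}{l}
\text{$\mathrm{Ker}\,dt$ is the lift of $\V$ to $N$;}\\
\text{each $\gamma\in\Gamma$ has $t\circ\gamma=qt+p$, with constants $q>0$ and
$p$;}\\
\text{$(q,p)=(1,0)$ only when $\gamma=\mathrm{Id}$.}
\end{array}
\end{equation}
The leaves in $N$ are then the connected components of the levels of $t$.

\begin{theorem}\label{fibre}
If \eqref{affine} holds and some leaf in $N$ is compact, then the leaves of
$\V$ are the fibres of a bundle projection $M\to S^1$.
\end{theorem}

\begin{proof}
Let $L_0\subseteq N$ be a compact leaf. We may assume that $t=0$ on $L_0$.
Since $q>0$ in \eqref{affine}, some vector field $v$ on $M$ has a lift to $N$,
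also written $v$, with $dt(v)>0$. Both are complete, as $M$ is compact. Let
$\phi$ be the local flow of the possibly incomplete field $u=v/dt(v)$ on $N$.
Thus $t(\phi(\tau,x))=t(x)+\tau$.

The forward lifetime of a point under $\phi$ is a lower semicontinuous function
$N\to(0,\infty]$, because the domain of $\phi$ is open. On $L_0$ it therefore
attains a minimum $\ell\in(0,\infty]$, at some point $z$. For $0<\tau<\ell$ the
set $L_\tau=\phi(\tau,L_0)$ is a compact connected hypersurface contained in
$t^{-1}(\tau)$, and hence a leaf. Also, $\phi$ maps $(0,\ell)\times L_0$
diffeomorphically onto an open subset of $N$. The maximal integral curves of
$u$ and $v$ differ only by increasing reparametrizations, so our choice of $z$
implies that
\begin{equation}\label{entire}
\begin{array}{l}
\text{at \emph{every} positive time, the $v$-trajectory of $z$ lies in some
$L_\tau$,}\\
\text{where $\tau\in(0,\ell)$ is a strictly increasing function of the time.}
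\end{array}
\end{equation}

Let $\sigma:[0,\infty)\to M$ be the $v$-trajectory of $\pi(z)$, and let $y$ be
the limit of a subsequence of $\sigma(1),\sigma(2),\dots$. By transversality,
the flow of $v$ takes each point near $y$ into the leaf through $y$ at some
time in $(-1/2,1/2)$. Hence $\sigma$ meets that leaf at two different positive
times. By \eqref{entire}, $\pi(L_a)=\pi(L_b)$ for some $a,b$ with $0<a<b<\ell$.
Consequently, $\gamma(L_a)=L_b$ for some $\gamma\in\Gamma$.

The compact set $S=\phi([a,b]\times L_0)$ has the boundary $L_a\cup L_b$. Near
$L_b$, it contains all points with $t\le b$, while $\gamma(S)$ contains all
points with $t\ge b$, since $q>0$. The union of the sets $\gamma^k(S)$,
$k\in\mathbb{Z}$, is therefore open. Being locally finite, it is closed as
well, and so it equals $N$.

Let $a_k$ be the value of $t$ on $\gamma^k(L_a)$. Then $a_k<a_{k+1}$, and $t$
maps $\gamma^k(S)$ onto $[a_k,a_{k+1}]$, with exactly one leaf over each value.
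The sets $\gamma^{k-1}(S)$ and $\gamma^k(S)$ share their leaf over $a_k$. It
follows that $t$ is a proper mapping of $N$ onto an open interval $I$, and that
each of its levels is a single leaf.

By \eqref{affine}, $\Gamma$ acts on $I$ faithfully, by increasing affine maps.
This action is properly discontinuous, since $t$ is proper, surjective and
equivariant. Its stabilizers are thus finite, and hence trivial, as an
increasing affine map of finite order is the identity. Now $t$ descends to a
surjective submersion $M\to I/\Gamma$ whose fibres are the leaves of $\V$. The
$1$-manifold $I/\Gamma$ is compact, so it is a circle, and Ehresmann's theorem
applies.
\end{proof}

\section{Rank-one ECS metrics}\label{metrics}
We use the local structure theorem \cite[Theorem 4.1]{dr-local} in the
following form. \emph{Each point of a rank-one ECS manifold of dimension $n$
has a neighborhood isometric to an open subset of $I\times\R\times V$ with the
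metric}
\begin{equation}\label{model}
\kappa\,dt^2+dt\,ds+\ip{dx}{dx},\qquad\kappa=f(t)\ip{x}{x}+\ip{Ax}{x}.
\end{equation}
Here $(t,s,x)\in I\times\R\times V$, the function $f$, possibly constant, is
defined on the open interval $I$, and $A$ is a nonzero traceless self-adjoint
endomorphism of an $(n-2)$-dimensional pseudo-Euclidean space $V$. In such a
chart:
\begin{enumerate}
\item[(a)] $\D$ is spanned by the parallel gradient $\nabla t=2\partial_s$, so
that $\Dp=\mathrm{Ker}\,dt$;
\item[(b)] $\Ric=(2-n)f\,dt\otimes dt$;
\item[(c)] $W(\partial_t,x,x',\partial_t)=\ip{Ax}{x'}$ for $x,x'\in V$, and all
components of $W$ not related to these by its symmetries are zero.
\end{enumerate}
For these formulas see \cite[p.~93]{roter} or \cite[Section 3]{dt-rr}. The
correction \cite{dt-corr} to \cite{dr-local} concerns the converse statement,
which we do not use.

For constants $q\ne0$ and $p$, the form of \eqref{model} is preserved by the
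substitution
\begin{equation}\label{rescale}
(t,s,f,A)\,\longmapsto\,(qt+p,\ s/q,\ q^{-2}f,\ q^{-2}A).
\end{equation}

\begin{lemma}\label{transitive}
If $I=(0,\infty)$, $f=\varepsilon t^{-2}$ for a constant $\varepsilon$, and $A$
is nilpotent, then the metric \eqref{model} on $I\times\R\times V$ is
homogeneous.
\end{lemma}

\begin{proof}
We use two known families of isometries, cf.\ \cite{d-homog,dt-dil}. Given
$q>0$ and $r\in\R$, choose $B$ as in Lemma~\ref{linear}. The mapping
\[
(t,s,x)\,\longmapsto\,(qt,\ r+s/q,\ Bx)
\]
pulls $\kappa$ back to $q^{-2}\kappa$, and so is an isometry. Next, let
$w:I\to V$ solve the linear equation $\ddot w=fw+Aw$. The mapping
\[
(t,s,x)\,\longmapsto\,
\bigl(t,\ s-\ip{\dot w(t)}{2x+w(t)},\ x+w(t)\bigr)
\]
adds to $\kappa\,dt^2+\ip{dx}{dx}$ the expression
\[
\ip{\ddot w}{2x+w}\,dt^2+2\ip{\dot w}{dx}\,dt+\ip{\dot w}{\dot w}\,dt^2
=dt\;d\ip{\dot w}{2x+w},
\]
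and subtracts the same expression from $dt\,ds$. It is thus an isometry too.
The first family moves $(t,s)$ to any prescribed value, and the second moves
$x$ to $0$. Every point can therefore be sent to $(1,0,0)$.
\end{proof}

\section{Assumptions and notation}\label{notation}
Let $(M,g)$ be a compact rank-one ECS manifold with $\Dp$ transversally
orientable. By (a), $\D$ is locally spanned by a parallel vector field, which
is unique up to a constant factor. The universal covering $\widehat M$ thus
carries a function $t$ whose gradient is parallel and spans $\D$. Every deck
transformation $\gamma$ has $t\circ\gamma=qt+p$ for some constants $q,p$, and
transversal orientability gives $q>0$.

Let $N$ be the quotient of $\widehat M$ by the normal subgroup of those
$\gamma$ for which $(q,p)=(1,0)$. Then $t$ descends to $N$. The regular
covering $\pi:N\to M$, its deck group $\Gamma$, and $t$ satisfy \eqref{affine}
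for $\V=\Dp$. We keep the symbols $g$ and $\D$ for the lifts to $N$, and $q$
always denotes the factor associated with $\gamma\in\Gamma$.

We are free to replace $t$ by any nonconstant affine function of $t$. By
\eqref{rescale}, $N$ is covered by charts \eqref{model} whose first coordinate
is our $t$, and we use only such charts. From (b) we obtain a function
$f:N\to\R$ such that
\begin{equation}\label{ricci}
\Ric=(2-n)f\,dt\otimes dt,\qquad f\circ\gamma=q^{-2}f\quad
\text{for }\gamma\in\Gamma.
\end{equation}
Locally, $f$ is a function of $t$, so that it is constant on each leaf. It is
not constant on $N$: otherwise $\Ric$ would be parallel, like $W$, and then so
would be the curvature tensor.

On the nonempty open set where $f\ne0$ we put $h=|f|^{-1/2}$, and define
$\dot h,\ddot h$ by $dh=\dot h\,dt$ and $d\dot h=\ddot h\,dt$. These three
functions are constant on each leaf. Since $\gamma^*dt=q\,dt$, \eqref{ricci}
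gives
\begin{equation}\label{weights}
h\circ\gamma=qh,\qquad\dot h\circ\gamma=\dot h,\qquad
\ddot h\circ\gamma=q^{-1}\ddot h.
\end{equation}

\section{Local homogeneity}\label{homogeneity}
The next statement is one implication in \cite[Theorem 7.3]{dt}. We prove it
directly.

\begin{theorem}\label{homog}
In the setting of Section~\ref{notation}, if $\ddot h=0$ wherever $f\ne0$, then
$(M,g)$ is locally homogeneous.
\end{theorem}

\begin{proof}
On a connected component $\Omega$ of the set $\{f\ne0\}$ we have $h=at+b$, with
constants $a,b$. The equality $(at+b)^2|f|=1$ extends to the closure of
$\Omega$, so that $f\ne0$ there. Hence $\Omega$ is both open and closed, and
$\Omega=N$. As $f$ is nonconstant, $a\ne0$, and we may take $at+b$ as our new
$t$. Then, by \eqref{ricci} and \eqref{weights},
\[
t>0,\qquad f=\varepsilon t^{-2},\qquad t\circ\gamma=qt\quad
\text{for }\gamma\in\Gamma,
\]
where $\varepsilon\ne0$ is a constant. Some $\gamma$ has $q\ne1$, for otherwise
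$t$ would descend to the compact manifold $M$ and have a critical point. We fix
such a $\gamma$.

For $y\in N$ define an endomorphism $A_y$ of $\Dp_y/\D_y$ by
$g(A_y\xi,\eta)=W(u,\xi,\eta,u)$, where $u\in T_yN$ is any vector with
$dt(u)=1$. By (a) and (c), this is well defined, and each chart \eqref{model}
around $y$ identifies $A_y$ with its own $A$. The set $\Sigma$ of complex
eigenvalues of $A_y$ is thus locally constant, and hence independent of $y$.
Since $\gamma$ preserves $g$ and $W$, while $dt(d\gamma(u))=q$, the
endomorphism $A_y$ is conjugate to $q^2A_{\gamma(y)}$. Therefore
$\Sigma=q^2\Sigma$. As $\Sigma$ is finite, $\Sigma=\{0\}$, so that $A$ is
nilpotent in every chart.

By Lemma~\ref{transitive}, each point of $M$ now has a neighborhood isometric
to an open subset of a homogeneous manifold. The orbits of the local isometries
of $M$ are consequently open, and connectedness leaves only one orbit.
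\end{proof}

\section{Proofs of Theorems~\ref{A} and~\ref{B}}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{A}]
We use the notation of Section~\ref{notation}, and first show that
\begin{equation}\label{leaf}
\text{$\Dp$ has a compact leaf $L\subseteq M$ along which $\Ric\ne0$.}
\end{equation}
In the locally homogeneous case $\Ric$, being nonzero somewhere, is nonzero
everywhere, and a compact leaf exists by hypothesis.

In the other case, Theorem~\ref{homog} shows that the set where $f\ne0$ and
$\ddot h\ne0$ is nonempty. It is an open $\Gamma$-invariant union of leaves in
$N$. Let $U$ be its image in $M$. By \eqref{weights}, the functions
$\mu=\dot h$ and $\lambda=1/(h\ddot h)$ descend to $U$. They are constant on
leaves, and
\[
\lambda\,d\mu=h^{-1}dt=|f|^{1/2}dt.
\]
The right-hand side has no zeros over $U$. It is continuous on all of $N$, and
by \eqref{ricci} it descends to $M$. Lemma~\ref{count} now gives \eqref{leaf}.

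Let $L_0\subseteq N$ be a leaf covering $L$. Suppose that $y$ and $\gamma(y)$
both lie in $L_0$, for some $\gamma\in\Gamma$. Then $f(\gamma(y))=f(y)\ne0$,
so that $q=1$ by \eqref{ricci}. Next, $t(\gamma(y))=t(y)$ gives $p=0$. Hence
$\gamma=\mathrm{Id}$ by \eqref{affine}. The covering $L_0\to L$ is thus
injective, and $L_0$ is compact. Theorem~\ref{fibre} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
This is the standard flow argument, also used in \cite[Lemma 7.2]{dt}. Passing
to a double covering, we may assume $\Dp$ to be transversally orientable. Then
$\Dp$ is the kernel of a smooth closed $1$-form $\zeta$ on $M$ without zeros.
Indeed, we may take $|f|^{1/2}dt$ in the locally homogeneous case, and
otherwise pull back the angle form of $S^1$, using Theorem~\ref{A}.

Choose a vector field $v$ on $M$ with $\zeta(v)=1$. On $\widehat M$ write
$\zeta=d\chi$, and let $\phi$ be the complete flow of the lift of $v$. Then
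$\phi:\R\times\chi^{-1}(0)\to\widehat M$ is a diffeomorphism, with the inverse
$y\mapsto(\chi(y),\phi(-\chi(y),y))$. The levels of $\chi$ are therefore
connected and simply connected, and they are the leaves of $\Dp$.
\end{proof}

\section{A further consequence}\label{further}
Let $(M,g)$ be a compact rank-two ECS manifold which is Ricci-recurrent, in the
sense that $\Ric$ and $\nabla_{\!v}\Ric$ are linearly dependent for every
vector $v$. Suppose that a null parallel line field $\mathcal{L}$ contains the
image of $\Ric$, and that $\mathcal{L}^\perp$ is transversally orientable.
According to \cite[Theorem A]{dt-rr}, the leaves of $\mathcal{L}^\perp$ are the
fibres of a bundle over $S^1$, provided that $g$ is not locally homogeneous.

Our argument proves this as well, with $\mathcal{L}$ in place of $\D$.
Functions $t,f$ as in \eqref{affine} and \eqref{ricci}, with $dt$ parallel and
$f$ locally a function of $t$, are supplied by \cite[formula (4.3)]{dt-rr}.
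The charts \eqref{model} are then needed only in the last two paragraphs of the
proof of Theorem~\ref{homog}. At that stage $f=\varepsilon t^{-2}$, so that
$\Ric$ and $\nabla\Ric$ have no zeros. By \cite[Theorem 3]{roter}, a
Ricci-recurrent ECS metric has the form \eqref{model} near every point where
both of these tensors are nonzero.

\section*{Appendix: Comparison with the earlier proofs}
References to \cite{dt} follow the numbering of the published version. From
that paper we take the functions $t$ and $f$, the invariant form
$|f|^{1/2}dt$, the criterion $\ddot h=0$ for local homogeneity, and the
observation that $q\ne1$ makes $A$ nilpotent. The three main steps are carried
out differently.

\emph{Finding a compact leaf.} In \cite{dt} and \cite{dt-rr} one studies the
space of all invariant continuous closed multiples of $dt$. A structure lemma
for finite-dimensional function spaces shows that it has infinite dimension
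unless $g$ is locally homogeneous. Finite dimensionality of $H^1(M,\R)$ then
yields a $C^1$ first integral, to which a version of Sard's theorem is applied.
Here all of this is replaced by \eqref{integral}. That computation is a form of
Poincar\'e recurrence for the invariant transverse measure $|\omega|$. Such
measures are a classical tool \cite{plante}, and a related counting argument
appears in \cite{vogt}.

\emph{Passing to a fibration.} The earlier proofs first establish a dichotomy
for the leaves near an arbitrary compact leaf, by linearizing the foliation
there; see \cite[Theorems 10.1 and 10.2]{dt} and, more generally,
\cite[Theorems 5.1 and 6.1]{d-proj}. They then rely on \cite[Theorem 4.1]{dt},
whose proof takes a maximal family of compact leaves, constructs a limit leaf,
shows that it is compact, and uses the dichotomy to continue past it.
Theorem~\ref{fibre} is a global stability statement of Reeb's type, and we
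claim no novelty for its conclusion. The transverse flow and the region between
two occurrences of one leaf already appear in \cite{dt}. What we add is the
choice of a point with the shortest lifetime, which makes both the limit leaf
and the dichotomy unnecessary.

\emph{Local homogeneity.} In \cite{dt} the conclusion of Lemma~\ref{linear} is
reached through Whitney's theorem on the components of real algebraic
varieties, and the proof of homogeneity also uses connectedness of the levels
of $t$. We need neither. The trace argument in Lemma~\ref{linear} is the
familiar first step in the proof of the Jacobson--Morozov theorem
\cite[Chapter III]{jacobson}. The homogeneous metrics of
Lemma~\ref{transitive} go back to \cite{d-homog}.

\end{document}
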